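# A characterization of the Nisnevich and cdh-topologies

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Finitely generated and bounded topologies
3. Smith theory and local rings
4. Euler classes of coverings
5. The Nisnevich and cdh-topologies
6. Solvable coverings

## 1. Introduction

Motivic homotopy theory rests on two Grothendieck topologies, the Nisnevich topology on smooth schemes and the cdh-topology on all schemes. Both admit only coverings which split over every residue field. In return they have two finiteness properties. First, their local weak equivalences are generated by morphisms between finite simplicial objects, and simplicial sheaves carry a finitely generated model structure. Second, their cohomology vanishes above the dimension. The first property goes back to Brown and Gersten [BG]. Voevodsky proved both for every topology defined by a complete, regular and bounded cd-structure [V1], and checked these conditions for the two topologies in [V2].

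Voevodsky's conditions are sufficient ones. They leave open whether the Brown–Gersten method extends to finer topologies, with larger finite diagrams in place of squares. We prove that it does not, apart from one exception which comes from the Galois group of the ground field. Thus the splitting of coverings is forced by the finiteness properties, and these properties single out the two topologies.

Let $k$ be a perfect field. Call a topology on $Sm/k$ or $Sch/k$ *finitely generated* if descent for its coverings is generated by local weak equivalences of finite-dimensional simplicial objects. Call it *bounded* if the rational cohomological dimension of a scheme is bounded by a function of its dimension. The precise conditions are Definitions 2.1 and 2.2. They are weaker than the conclusions of [V1]. Suppose first that the absolute Galois group of $k$ is prosolvable, for instance that $k$ is algebraically closed, real closed, finite or $p$-adic. Our main result (Theorem 5.1) then says the following.

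1. The Nisnevich topology is the finest finitely generated bounded topology on $Sm/k$ which is coarser than the étale topology.
2. In characteristic zero, the cdh-topology is the finest finitely generated bounded topology on $Sch/k$ which is coarser than the h-topology.

Nothing is assumed about the shape of the coverings. They need not be étale, proper or generically finite.

Over an arbitrary perfect field, the coverings of any such topology become Nisnevich (respectively cdh) coverings over every algebraic extension of $k$ with prosolvable absolute Galois group. This is sharp: whenever the absolute Galois group of $k$ is not prosolvable, there are strictly finer topologies with both properties (Corollary 6.3). We do not obtain a characterization of the cdh-topology in positive characteristic.

Neither property suffices alone. The étale topology is bounded but not finitely generated (Corollary 3.5). In particular, étale simplicial sheaves have no model structure of the Brown–Gersten kind, even over $\mathbf C$. On the other hand, among the finitely generated topologies defined by étale coverings there is a finest one, which we call the solvable topology. It is strictly finer than the Nisnevich topology and it is not bounded (Theorem 6.4).

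The proof studies the rings which are local for a given topology. By Smith theory, finite generation implies that this class of rings is closed under taking invariants of pro-$p$ groups and of certain actions of a free abelian group of infinite rank. If a finite Galois group obstructs the splitting of a covering, the first closure property shows that independent conjugates of the covering have Euler classes with nonzero product. This contradicts boundedness. Hence every covering splits after a regular extension of the residue field, and the second closure property removes that extension.

The local rings of the standard topologies are described by Gabber and Kelly [GK]. Anel [An] obtains the Nisnevich topology from the étale topology by requiring fields to be local; here that requirement is a conclusion. Clausen and Mathew [CM] prove finiteness results for étale hyperdescent under bounds on cohomological dimension. By Corollary 3.5 such results cannot come from a presentation by finite diagrams. Lemmas 3.1 and 3.2 adapt classical arguments of Smith and Borel (see [Br]). Other forms of Smith theory have been used in algebraic geometry by Symonds [S] and Pál [P], and Leary and Nucinkis [LN] use it to bound the dimension of contractible complexes from below. The examples of Section 6 rest on Oliver's actions of finite groups on discs [O].

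## 2. Finitely generated and bounded topologies

Throughout, $k$ is a perfect field with algebraic closure $\bar k$. We let $C$ be either the category $Sch/k$ of separated $k$-schemes of finite type or its full subcategory $Sm/k$ of smooth schemes. As in [V1], $C^{\amalg}$ is the category of coproducts of representable presheaves, and $\rho(X)$ is the sheaf associated with $X$. A simplicial set, presheaf or sheaf is *finite-dimensional* if it equals one of its skeleta.

A topology $\tau$ on $C$ is *Noetherian* if every covering sieve contains a covering sieve generated by finitely many morphisms. By a *covering* we mean a finite covering family $\{U_j\to X\}$. We write it as $U\to X$, where $U=\coprod U_j$.

**Definition 2.1.** A Noetherian topology $\tau$ is *finitely generated* if at least one of the following conditions holds.

1. There is a set $E$ of $\tau$-local weak equivalences between finite-dimensional objects of $\Delta^{op}C^{\amalg}$ such that the inclusion $R\to X$ of every covering sieve is an $E$-local equivalence of simplicial presheaves.
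2. Simplicial $\tau$-sheaves have a cofibrantly generated model structure in which the weak equivalences are the local ones, the sheaves $\rho(X)$ are cofibrant, and the generating trivial cofibrations are monomorphisms with finite-dimensional codomains.

Recall that the $E$-local equivalences form the smallest class which contains $E$ and the objectwise weak equivalences, has the two-out-of-three property, and is closed under homotopy colimits [L, 5.5.4.15].

**Definition 2.2.** A topology $\tau$ is *bounded* if there is a function $c$ such that $H^i_\tau(X,M)=0$ for all $X$ in $C$, all sheaves $M$ of $\mathbf Q$-vector spaces on $C/X$, and all $i>c(\dim X)$.

The Nisnevich topology on $Sm/k$ and the cdh-topology on $Sch/k$ satisfy both conditions of Definition 2.1, and they are bounded with $c(d)=d$. This follows from [V1, Theorems 2.26, 3.10, 4.5] and [V2, §2].

A *test ring* is a local $k$-algebra $A$ which is a filtered colimit of algebras $B$ with $\operatorname{Spec}B$ in $C$. For $C=Sch/k$ every local $k$-algebra is a test ring. Since $k$ is perfect, every field over $k$ is a test ring in both cases. For a presheaf $F$ put
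$$F(A)=\operatorname{colim}_{B\to A}F(\operatorname{Spec}B).$$
This colimit is filtered and functorial in $A$. On representable presheaves it gives the usual set of $A$-points.

**Definition 2.3.** Let $\tau$ be Noetherian. A test ring $A$ is *$\tau$-local* if $U(A)\to X(A)$ is surjective for every covering $U\to X$.

For such a ring $F\mapsto F(A)$ is a point of the site (see [GK, §1]). It does not distinguish a presheaf from its associated sheaf, it preserves colimits and finite limits, and it takes local weak equivalences to weak equivalences.

Let $a\in X(A)$ and let $B$ be an $A$-algebra which is a local ring. Cover $U\times_X\operatorname{Spec}A$ by affine open subschemes. Then $a$ lifts to $U(B)$ if and only if one of finitely many finite systems of polynomial equations over $A$ has a solution in $B$. In the same way, the surjectivity of $U(A)\to X(A)$ is a first-order property of the local $k$-algebra $A$, with parameters in $k$.

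## 3. Smith theory and local rings

A map of simplicial sets is a *$p$-equivalence* if it induces an isomorphism on homology with coefficients in $\mathbf F_p$.

**Lemma 3.1.** *Let a pro-$p$ group $P$ act with open stabilizers on finite-dimensional simplicial sets $Z$ and $Z'$. If an equivariant map $f:Z\to Z'$ is a $p$-equivalence, then so is $f^P$.*

**Proof:** Mapping cylinders commute with fixed points, so we may assume that $f$ is injective. For an open normal subgroup $N$, let $D(N)$ be the normalized chain complex of the pair $(Z'^N,Z^N)$ with coefficients in $\mathbf F_p$. These complexes are concentrated in a range of degrees independent of $N$, and their union is acyclic.

Suppose that $N'\subset N$ are open normal subgroups and that $N/N'$ has order $p$, with generator $g$. Put $D=D(N')$ and $D^0=D(N)$. Then $g$ permutes a basis of $D$, and $D^0$ is spanned by the fixed basis elements. With $\delta=1-g$ and $\sigma=1+g+\dots+g^{p-1}$ we have Smith's exact sequences of complexes
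$$0\to \sigma D\oplus D^0\to D\to \delta D\to 0,\qquad 0\to \delta D\oplus D^0\to D\to \sigma D\to 0 .$$
Assume that $H_i(D)=0$ for $i>m$. For such $i$, the group $H_i(\sigma D)$ is a quotient of $H_{i+1}(\delta D)$, and $H_i(\delta D)$ is a quotient of $H_{i+1}(\sigma D)$. The complexes are bounded, so all these groups vanish. The first sequence then shows that $H_m(D^0)\to H_m(D)$ is injective.

We now show by descending induction on $m$ that $H_m(D(N))=0$ for all $N$. Suppose this is known in degrees greater than $m$. Any inclusion of open normal subgroups of $P$ can be refined to a chain of such subgroups with steps of index $p$. Hence all transition maps between the groups $H_m(D(N))$ are injective. Their colimit is zero, so they all vanish. The case $N=P$ is the assertion of the lemma. ∎

Let $\Pi$ be a free abelian group of countably infinite rank.

**Lemma 3.2.** *Let $\Pi$ act on finite-dimensional simplicial sets $Z$ and $Z'$ so that every stabilizer is $0$ or $\Pi$. If an equivariant map $f:Z\to Z'$ is a $p$-equivalence, then so is $f^\Pi$.*

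**Proof:** Again assume that $f$ is injective. Let $D$ be the normalized chain complex of $(Z',Z)$ over $\mathbf F_p$, and let $D^0$ be that of the fixed pair. The quotient $D/D^0$ is a bounded complex of free $\mathbf F_p[\Pi]$-modules, so its hyperhomology $H_*(\Pi,D/D^0)$ is bounded. Since $D$ is acyclic,
$$H_*(\Pi,D^0)=H_*(\Pi,\mathbf F_p)\otimes H_*(D^0)$$
is bounded as well. But $H_i(\Pi,\mathbf F_p)\ne0$ for all $i\geq0$. Therefore $D^0$ is acyclic. ∎

Let $\Sigma$ be the group of all permutations of the set $\Pi$. It contains $\Pi$ as the subgroup of translations. A *support* of an element $z$ of a $\Sigma$-set is a finite subset of $\Pi$ whose pointwise stabilizer fixes $z$. An action of $\Sigma$ is *finitely supported* if every element has a support.

**Lemma 3.3.** *In a finitely supported $\Sigma$-set, the stabilizer in $\Pi$ of any element is $0$ or $\Pi$.*

**Proof:** Let $z$ have support $I$ and be fixed by a translation $g\neq0$. A permutation which fixes $z$ carries supports of $z$ to supports of $z$. So $I'=I+mg$ is a support, and it is disjoint from $I$ for large $m$.

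Let $\pi\in\Sigma$. Moving $I'$ by a permutation which is the identity on $I$, we get a support $I''$ disjoint from $I\cup\pi(I)$. Choose a permutation $\pi'$ which agrees with $\pi$ on $I$ and with the identity on $I''$. Then $\pi z=\pi'z=z$. ∎

**Proposition 3.4.** *Let $\tau$ be finitely generated and let $A$ be a $\tau$-local test ring. Let a group $H$ act on the $k$-algebra $A$ so that $A^H$ is a test ring. Assume that either*

* *(a) $H$ is a pro-$p$ group acting with open stabilizers, or*
* *(b) $H=\Pi$, and the action extends to a finitely supported action of $\Sigma$ on the $k$-algebra $A$.*

*Then $A^H$ is $\tau$-local.*

**Proof:** In case (b) fix any prime $p$. For a presheaf $F$, every element of $F(A)$ comes from a finitely generated algebra mapping to $A$. So the action on $F(A)$ has open stabilizers in case (a) and is finitely supported in case (b). By Lemmas 3.1–3.3, the functor
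$$\phi(F)=F(A)^H$$
takes local weak equivalences between finite-dimensional objects to $p$-equivalences. Also $\phi(X)=X(A^H)$ for $X$ in $C$, because a morphism from a local scheme factors through an affine open subscheme.

Suppose that Definition 2.1(1) holds. The functor $F\mapsto F(A^H)$ agrees with $\phi$ on $\Delta^{op}C^{\amalg}$, so it takes the elements of $E$ to $p$-equivalences. It preserves objectwise weak equivalences and homotopy colimits. Hence it takes all $E$-local equivalences to $p$-equivalences. For a covering sieve $R\subset X$ this gives $R(A^H)=X(A^H)$.

Suppose that Definition 2.1(2) holds, and let $U\to X$ be a covering. Let $\check C$ be the Čech nerve of $\coprod\rho(U_j)\to\rho(X)$. Factor its augmentation as
$$\check C\xrightarrow{\ i\ }Z\xrightarrow{\ q\ }\rho(X),$$
where $i$ is a transfinite composition of push-outs of generating trivial cofibrations and $q$ is a fibration. Then $q$ is a trivial fibration, so it has a section. The functor $\phi$ preserves monomorphisms, push-outs along monomorphisms, and unions of chains. Thus $\phi(i)$ is a $p$-equivalence, and in particular it is surjective on $\pi_0$. It follows that the set $U(A^H)$ of vertices of $\phi(\check C)$ maps onto $X(A^H)$. ∎

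**Corollary 3.5.** *The étale topology on $Sm/k$ is not finitely generated. Neither are the étale, fppf, qfh, eh, ldh and h-topologies on $Sch/k$.*

**Proof:** For each of these topologies algebraically closed fields are local, and the $q$-th power map of $\mathbf G_m$ is a covering for some prime $q$ invertible in $k$. Let $\Omega$ be an algebraic closure of $\bar k(x)$, and let $P$ be a Sylow pro-$q$ subgroup of $\operatorname{Aut}(\Omega/\bar k(x))$. The field $\Omega^P$ contains no $q$-th root of $x$, so it is not local. Now apply Proposition 3.4. ∎

Call a profinite group *polyprimary* if it has a finite subnormal series of closed subgroups in which each factor is a pro-$p$ group for some $p$. The next lemma is the usual Frattini argument.

**Lemma 3.6.** *Let $\Gamma\to Q$ be a continuous surjection from a profinite group to a finite group. There is a closed subgroup $\Delta\subset\Gamma$ which maps onto $Q$ and in which the preimage of every solvable subgroup of $Q$ is polyprimary.*

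**Proof:** By compactness and Zorn's lemma there is a minimal closed subgroup $\Delta$ mapping onto $Q$. The kernel $N$ of $\Delta\to Q$ lies in the Frattini subgroup of $\Delta$. So $N$ is pronilpotent and is the product of its Sylow subgroups [RZ, §2.8]. The factors for primes not dividing $|Q|$ form a normal Hall subgroup of $\Delta$. It has a complement by the Schur–Zassenhaus theorem [RZ, §2.3], so it is trivial by minimality. Thus $N$ is a finite product of pro-$p$ groups. ∎

## 4. Euler classes of coverings

For a field $K$ over $k$, let $K\{x_1,\dots,x_n\}$ be the henselization of $K[x_1,\dots,x_n]$ at the origin. It is the ring of power series which are algebraic over the polynomial ring [N, §44]. In this section $K\mapsto A_K$ is one of the following functors:

* (I) $A_K=K\{x_1,\dots,x_n\}$, for a fixed $n\ge0$;
* (II) $A_K=\bigcup_r K\{z^{1/r}\}$, where $k$ has characteristic zero. In this case we put $n=1$.

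We use the theorem of Ax, Kochen and Ershov in the following form [PD, §4.6]. An extension of henselian valued fields of residue characteristic zero is elementary if the extensions of residue fields and of value groups are elementary.

**Lemma 4.1.** *Let $k$ have characteristic zero. Let $V$ be a henselian valuation ring with divisible value group, and let $K\supset k$ be a subfield of $V$ which maps onto the residue field. Let $(z^{1/r})_r$ be a compatible system of roots of a nonzero element of the maximal ideal. Then these data define an elementary embedding $A_K\to V$, where $A_K$ is as in (II).*

**Proof:** The embedding is given by the universal property of henselization. It is an isomorphism on residue fields. Every extension of nonzero divisible ordered abelian groups is elementary, so the theorem just quoted applies. ∎

**Lemma 4.2.** *In both cases the following statements hold.*

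1. *The functor $K\mapsto A_K$ commutes with filtered unions, and $A_K$ is a filtered colimit of smooth $k$-algebras. If $K$ has finite transcendence degree $d$ over $k$, any finite set of $A_K$-points of a scheme in $C$ is defined over a smooth algebra of dimension at most $d+n$.*
2. *For any group $H$ acting on $K$ over $k$ one has $(A_K)^H=A_{K^H}$.*
3. *Let $U\to X$ be a morphism in $C$ and let $a\in X(A_F)$. If $a$ lifts to $U(A_{L_i})$ for each member of a family of extensions $L_i/F$, then it lifts to $U(A_L)$ for every ultraproduct $L$ of this family.*

**Proof:** (1) Henselization commutes with filtered colimits, and a finitely generated extension of $k$ is the function field of a smooth variety.

(2) An invariant series has coefficients in $K^H$. Expand a nonzero polynomial relation for it in a basis of $K$ over $K^H$. This gives a nonzero relation over $K^H$.

(3) The point $a$ lifts over the ultraproduct $B$ of the rings $A_{L_i}$. In case (I), taking ultraproducts of coefficients defines a homomorphism of $A_F$-algebras $B\to L[[x_1,\dots,x_n]]$. So $a$ lifts over the completion of $A_L$, and hence over $A_L$ by Artin approximation [Ar, Theorem 1.10]. In case (II), Lemma 4.1 gives an elementary embedding $A_L\to B$. It is a homomorphism of $A_F$-algebras by the uniqueness in the universal property of henselization. So again $a$ lifts over $A_L$. ∎

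Statements (1) and (2), with Proposition 3.4(a) applied along a subnormal series, give the following.

**Corollary 4.3.** *Let $\tau$ be finitely generated, and let $K/L$ be a Galois extension with polyprimary group. If $A_K$ is $\tau$-local, then so is $A_L$.*

The next two lemmas do not involve a topology.

**Lemma 4.4.** *Let $F$ be finitely generated of transcendence degree $d\geq1$ over $\bar k$, with separable closure $\Omega$. Let $F'\subset\Omega$ be a finite Galois extension of $F$ with group $G$. For every $m\geq1$ there are $\sigma_1,\dots,\sigma_m\in\operatorname{Aut}(\Omega/\bar k)$ with the following property. If $K$ is the composite of the fields $\sigma_iF$, then the homomorphism*
$$\operatorname{Gal}(\Omega/K)\to G^m,\qquad \gamma\mapsto(\sigma_i^{-1}\gamma\sigma_i|_{F'})_i$$
*is surjective.*

**Proof:** Write $F$ as a finite separable extension of $F_0=\bar k(\mathbf P^d)$, and let $M$ be the Galois closure of $F'/F_0$. It is unramified outside a hypersurface $D\subset\mathbf P^d$. Choose $\sigma_1,\dots,\sigma_m\in PGL_{d+1}(\bar k)$ so that no two of the corresponding translates of $D$ have a common component. Extend these automorphisms from $F_0$ to $\Omega$.

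The intersection of $\sigma_iM$ with the composite of the fields $\sigma_jM$, $j<i$, is unramified at every point of codimension one of $\mathbf P^d$. By purity of the branch locus and the simple connectedness of $\mathbf P^d$ [SGA1, X.3.1, XI.1.1], it equals $F_0$. Hence $\operatorname{Gal}(\Omega/F_0)$ maps onto $\prod_i\operatorname{Gal}(\sigma_iM/F_0)$. The subgroup $\operatorname{Gal}(\Omega/K)$ is the preimage of $\prod_i\operatorname{Gal}(\sigma_iM/\sigma_iF)$, and this product maps onto $G^m$. ∎

Let $G$ be a finite group, and let $\mathcal O$ be the category of $G$-sets $G/H$ with $H$ cyclic. Let $S$ be a finite $G$-set in which every cyclic subgroup has a fixed point. We have an exact sequence of presheaves on $\mathcal O$
$$0\to I\to \mathbf Q[\operatorname{Map}_G(-,S)]\to\mathbf Q\to0 .\tag{1}$$
Denote its class by $e\in H^1(\mathcal O,I)=\operatorname{Ext}^1(\mathbf Q,I)$.

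**Lemma 4.5.** *If $S^G=\emptyset$, then the external power $e^{\times m}\in H^m(\mathcal O^m,I^{\boxtimes m})$ is nonzero for every $m\geq1$.*

**Proof:** A splitting of (1) would give, at the object $G/1$, a nonzero element of $\mathbf Q[S]$ which lies in $\mathbf Q[S^H]$ for every cyclic $H$. The intersection of these subspaces is $\mathbf Q[S^G]=0$. So $e\neq0$.

Since $\mathcal O$ is finite, $\mathbf Q$ has a projective resolution by finite sums of presheaves $\mathbf Q[\operatorname{Map}_G(-,T)]$ with $T$ in $\mathcal O$. Its external powers are projective resolutions of $\mathbf Q$ on $\mathcal O^m$. They identify $H^*(\mathcal O^m,I^{\boxtimes m})$ with $H^*(\mathcal O,I)^{\otimes m}$, and $e^{\times m}$ with $\pm e^{\otimes m}$. ∎

*For the rest of this section $\tau$ is finitely generated and bounded, and $A_\Omega$ is $\tau$-local for every separably closed field $\Omega$ over $k$.*

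**Proposition 4.6.** *Let $F$ be finitely generated over $\bar k$, and let $F'/F$ be a finite Galois extension. Let $U\to X$ be a covering and let $a\in X(A_F)$. Then $a$ lifts to $U(A_L)$ for some separable algebraic extension $L/F$ which is linearly disjoint from $F'$.*

**Proof:** Suppose not. Let $\Omega\supset F'$ be a separable closure of $F$, and put $G=\operatorname{Gal}(F'/F)$. For $b\in X(A_\Omega)$ let $U_b\subset U(A_\Omega)$ be the set of its lifts, which is nonempty. Let $S$ be the disjoint union of the sets $G/H$ over all proper subgroups $H$ of $G$.

By Lemma 4.2(2), an element of $U_a$ is defined over $A_L$, where $L$ is the fixed field of its stabilizer in $\operatorname{Gal}(\Omega/F)$. By our assumption this stabilizer has proper image in $G$. So $G\ne1$, the transcendence degree $d$ of $F$ is positive, and there is a $\operatorname{Gal}(\Omega/F)$-equivariant map $\psi:U_a\to S$.

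Fix $m\geq1$, and choose $\sigma_i$ and $K$ as in Lemma 4.4. Put $a_i=\sigma_i(a)\in X(A_K)$. The maps
$$\psi_i=\psi\circ\sigma_i^{-1}:U_{a_i}\to S$$
are $\operatorname{Gal}(\Omega/K)$-equivariant, where the action on $S$ is through the $i$-th factor of $G^m$.

By Lemma 4.2(1) there are a smooth scheme $Y$ of dimension at most $d+n$, a morphism $\operatorname{Spec}A_K\to Y$, and morphisms $Y\to X$ which induce the points $a_i$. Let $\mathcal U_i$ be the sheaf on $C/Y$ obtained by pulling back $\coprod\rho(U_j)\to\rho(X)$ along the $i$-th of these morphisms. It covers the final sheaf, so we have exact sequences
$$0\to I_i\to\mathbf Q[\mathcal U_i]\to\mathbf Q\to0 .\tag{2}$$
The tensor product of the $m$ complexes $I_i\to\mathbf Q[\mathcal U_i]$ is a resolution of $\mathbf Q$. As an $m$-fold extension it defines a class
$$\epsilon\in H^m_\tau(Y,I_1\otimes\dots\otimes I_m),$$
the product of the Euler classes of the $\mathcal U_i$. We shall show that $\epsilon\neq0$. Since $m$ is arbitrary and $\dim Y\le d+n$, this contradicts boundedness.

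Apply Lemma 3.6 to $\operatorname{Gal}(\Omega/K)\to G^m$, and let $\Delta$ be the resulting subgroup. For an object $T=(T_1,\dots,T_m)$ of $\mathcal O^m$, the set $|T|=T_1\times\dots\times T_m$ is a transitive $\Delta$-set. Its stabilizers are preimages of abelian subgroups of $G^m$, so they are polyprimary. Put
$$\Omega_T=\operatorname{Map}_\Delta(|T|,\Omega).$$
This is an extension of $K$, contravariant in $T$, and it is isomorphic to the fixed field of a stabilizer. By Corollary 4.3 the ring $A_{\Omega_T}$ is $\tau$-local.

For a sheaf $M$ on $C/Y$, let $\theta(M)(T)$ be its stalk at
$$\operatorname{Spec}A_{\Omega_T}\to\operatorname{Spec}A_K\to Y .$$
Then $\theta$ is a functor to presheaves on $\mathcal O^m$. It is exact, and it commutes with tensor products and with the formation of free vector spaces. By Lemma 4.2(2),
$$\theta(\mathcal U_i)(T)=\operatorname{Map}_\Delta(|T|,U_{a_i}).$$
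The map $\psi_i$ sends this set, naturally in $T$, to $\operatorname{Map}_\Delta(|T|,S)=\operatorname{Map}_G(T_i,S)$. The source is nonempty, so every cyclic subgroup of $G$ has a fixed point in $S$, and the sequence (1) is defined.

We obtain a morphism from the image of (2) under $\theta$ to the pull-back of (1) along the $i$-th projection $\mathcal O^m\to\mathcal O$. It is the identity on $\mathbf Q$. Taking tensor products, we see that $\theta(\epsilon)$ maps to $\pm e^{\times m}$. Since $S^G=\emptyset$, this class is nonzero by Lemma 4.5. ∎

Recall that an extension $L/F$ is *regular* if $L\otimes_FF_1$ is a field for every finite extension $F_1/F$. Call $F$ *good* if for every covering $U\to X$, every point of $X(A_F)$ lifts to $U(A_L)$ for some regular extension $L/F$.

**Lemma 4.7.** *A field $F$ is good if the conclusion of Proposition 4.6 holds for it, for all $F'$, $U\to X$ and $a$.*

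**Proof:** Fix $U\to X$ and $a$. For each finite Galois extension $F'$ in a separable closure of $F$, choose an extension $L_{F'}$ as in the proposition. Choose an ultrafilter on the set of all $F'$ which contains the sets $\{F':F'\supset F''\}$, and let $L$ be the ultraproduct of the $L_{F'}$. By Lemma 4.2(3), $a$ lifts to $U(A_L)$.

Let $F_1/F$ be finite. Since $L_{F'}/F$ is separable, $L_{F'}\otimes_FF_1$ is a field as soon as $F'$ contains the separable part of $F_1$. The ring $L\otimes_FF_1$ is the ultraproduct of these rings, so it is a field. ∎

**Proposition 4.8.** *If all regular extensions of $F$, including $F$ itself, are good, then $A_F$ is $\tau$-local.*

**Proof:** We construct a tower of regular extensions $F=L_0\subset L_1\subset\cdots$ with compatible finitely supported actions of $\Sigma$. The action on $L_0$ is trivial.

Given $L_r$, consider all pairs $(Z,i)$, where $Z$ is a geometrically integral closed subscheme of some affine space over $L_r$ and $i\in\Pi$. Take one copy of the coordinate ring of $Z$ for each pair. The tensor product of these rings over $L_r$ is a domain, and its fraction field $L_{r+1}$ is regular over $L_r$. Let $\pi\in\Sigma$ act on $L_r$ as before and send the coordinates of the copy $(Z,i)$ to those of the copy $(\pi Z,\pi i)$. These coordinates are supported by $i$ together with supports of the coefficients of finitely many equations for $Z$. So the action on $L_{r+1}$ is finitely supported.

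Put $L=\bigcup L_r$. We claim that $L^\Pi=F$. Let $y\in L_{r+1}$ be fixed by $\Pi$. It lies in the subfield generated over $L_r$ by the copies in a finite set $\Phi$ of pairs. It then also lies in the subfield for $g\Phi$, for every translation $g$. We can choose $g$ so that $\Phi$ and $g\Phi$ are disjoint. The two subfields are then linearly disjoint over $L_r$, so $y\in L_r$. The claim follows by induction.

Next we show that $A_L$ is $\tau$-local. Let $U\to X$ be a covering. A point of $X(A_L)$ comes from some $X(A_{L_r})$. Since $L_r$ is good, the point lifts over $A_M$ for a regular extension $M/L_r$, which we may take to be finitely generated. Then $M$ is the function field of one of the schemes $Z$, so it embeds in $L_{r+1}$ over $L_r$. Thus the point lifts over $A_L$.

By Lemma 4.2, the action of $\Sigma$ on $A_L$ is finitely supported and $(A_L)^\Pi=A_F$. Proposition 3.4(b) completes the proof. ∎

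**Theorem 4.9.** *The ring $A_F$ is $\tau$-local for every field $F$ over $k$ such that $\operatorname{Gal}(F\bar k/F)$ is prosolvable.*

**Proof:** Fields finitely generated over $\bar k$ are good by Proposition 4.6 and Lemma 4.7. Let $F$ be any field containing $\bar k$. A point of $X(A_F)$ comes from a subfield $F_0$ finitely generated over $\bar k$. If it lifts over a regular extension $L_0/F_0$, then it lifts over the fraction field of $L_0\otimes_{F_0}F$, which is regular over $F$. Thus all fields containing $\bar k$ are good, and Proposition 4.8 proves the theorem for them.

Now let $F$ be as in the statement, and let $F'/F$ be a finite Galois extension. The group $Q=\operatorname{Gal}((F'\cap F\bar k)/F)$ is solvable. By Lemma 3.6 there is a polyprimary subgroup $\Delta\subset\operatorname{Gal}(F\bar k/F)$ which maps onto $Q$. Its fixed field $L$ satisfies $L\cap F'=F$, so it is linearly disjoint from $F'$. The ring $A_L$ is $\tau$-local by the first paragraph and Corollary 4.3. By Lemma 4.7, $F$ is good. Every extension of $F$ satisfies the same hypothesis, so Proposition 4.8 applies. ∎

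## 5. The Nisnevich and cdh-topologies

**Theorem 5.1.** *Let $k$ be a perfect field, and let $\tau$ be a finitely generated bounded topology on $C$. Let $k'\subset\bar k$ be an extension of $k$ with prosolvable absolute Galois group, and let $U\to X$ be a $\tau$-covering.*

1. *If separably closed fields are $\tau$-local, then $U_{k'}\to X_{k'}$ has a section over every residue field.*
2. *If $C=Sm/k$ and $\tau$ is coarser than the étale topology, then $U_{k'}\to X_{k'}$ is refined by a Nisnevich covering.*
3. *If $C=Sch/k$, $k$ has characteristic zero and $\tau$ is coarser than the h-topology, then $U_{k'}\to X_{k'}$ is refined by a cdh-covering.*

**Proof:** For every field $F\supset k'$ the group $\operatorname{Gal}(F\bar k/F)$ is prosolvable. So (1) is Theorem 4.9 for the functor (I) with $n=0$.

(2) For separably closed $\Omega$ the ring $\Omega\{x_1,\dots,x_n\}$ is strictly henselian, hence $\tau$-local. By Theorem 4.9, $F\{x_1,\dots,x_n\}$ is $\tau$-local for all $n$ and all $F\supset k'$.

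The henselian local ring of $X_{k'}$ at any point $x$ has this form. Indeed, $k'$ is perfect, so the closure of $x$ is smooth near $x$. Hence a neighborhood of $x$ has an étale morphism to $\mathbf A^{d+n}_{k'}$ which takes $x$ to the generic point of $\mathbf A^d\times0$. The henselian local ring at $x$ is then the finite étale local extension of $k'(\mathbf A^d)\{x_1,\dots,x_n\}$ with residue field $F=k'(x)$. This extension is $F\{x_1,\dots,x_n\}$. Thus the covering has a section over every henselian local ring of $X_{k'}$, and therefore over a Nisnevich neighborhood of every point.

(3) We use two facts from [GK, Theorems 2.3 and 2.6]. Valuation rings with algebraically closed fraction field are h-local. Henselian valuation rings over $k'$ give a conservative family of points for the cdh-topology on $Sch/k'$.

By the first fact and the Newton–Puiseux theorem, statement (1) applies, and so does Theorem 4.9 for the functor (II). By the second fact, it suffices to show that every henselian valuation ring $V\supset k'$ is $\tau$-local. Let $\Lambda$ be its value group. If $\Lambda=0$, use (1).

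Suppose that $\Lambda$ is divisible and nonzero. Being $\tau$-local is a set of first-order conditions, so we may replace $V$ by a nonprincipal ultrapower $V^*$ indexed by the positive integers. Choose $s\ne0$ in the maximal ideal of $V$. The sequences $(s^{j!/r})_{j\geq r}$ define a compatible system of roots $z^{1/r}$ in $V^*$. By Hensel's lemma, a maximal subfield $K\subset V^*$ containing $k'$ maps onto the residue field. Lemma 4.1 gives an elementary embedding $A_K\to V^*$. The ring $A_K$ is $\tau$-local by Theorem 4.9, hence so are $V^*$ and $V$.

In general, let $K$ be the fraction field of $V$ and $v$ its valuation. Let $K_1$ be the rational function field over $K$ in variables $y_{\lambda,i}$, where $\lambda\in\Lambda\otimes\mathbf Q$ and $i\in\Pi$. Extend $v$ to $K_1$ by giving $y_{\lambda,i}$ the value $\lambda$, and giving a polynomial the least value of its terms. Let $B$ be the valuation ring of the henselization $K_1^h$. Its value group is $\Lambda\otimes\mathbf Q$, so $B$ is $\tau$-local by the previous cases.

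The group $\Sigma$ acts on the valued field $K_1$ through the indices $i$, and the action extends uniquely to $K_1^h$. It is finitely supported, because $K_1^h$ is the union of the henselizations of the subfields generated over $K$ by finitely many variables. By Proposition 3.4(b) it remains to show that $B^\Pi=V$.

An element of $K_1^h$ is algebraic over the field generated over $K$ by a finite set of variables. If it is fixed by $\Pi$, the same holds for a disjoint translate of this set, so it is algebraic over $K$. Thus it suffices to show that $K$ is algebraically closed in $K_1^h$.

Consider any extension of $v$ from $K_1$ to $\bar K(y)$. Its restriction to $\bar K$ is uniquely determined, since $V$ is henselian. Divide each variable by an element of $\bar K$ of the same value. The residues of these quotients are algebraically independent over the residue field of $\bar K$, because suitable powers of them are so by the definition of $v$ on $K_1$. Hence the extension is the Gauss valuation in these quotients, and it is unique. It follows that $K_1^h\otimes_KK'$ is a field for every finite extension $K'/K$, as required. ∎

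## 6. Solvable coverings

We now show that the hypotheses of Theorem 5.1 on $k'$ and on boundedness are needed. We use the following theorem of Oliver [O]. Every finite group $G$ acts smoothly on a disc so that the fixed set of a subgroup $H$ is a disc if $H$ is solvable and is empty otherwise. (The solvable subgroups form a separating family in his sense.) Choose an equivariant triangulation and subdivide it. This gives a finite simplicial $G$-set $Z$ such that $Z^H$ is contractible for solvable $H$ and empty for all other $H$.

Let $\tau_0$ be the Nisnevich topology if $C=Sm/k$, and the cdh-topology if $C=Sch/k$. Let $W$ be the set of generating weak equivalences of its cd-structure [V1, Theorem 3.10].

For a $G$-torsor $Y\to X$ in $C$, let $R_Y\subset X$ be the sieve generated by the morphisms $Y/H\to X$ with $H$ solvable. Let $Z_Y$ be the finite-dimensional object of $\Delta^{op}C^{\amalg}$ whose $n$-th term is the formal coproduct of the schemes $(Y\times T)/G$ over the orbits $T\subset Z_n$.

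Consider $X'\to X$ with $X'$ connected, and let $H\subset G$ be the monodromy group of the torsor over $X'$. This morphism belongs to $R_Y$ if and only if $H$ is solvable, and the fiber of $Z_Y(X')$ over it is $Z^H$. So $Z_Y\to R_Y$ is a weak equivalence on connected schemes. It is therefore a $\tau_0$-local weak equivalence.

**Proposition 6.1.** *Let $\mathcal T$ be a class of torsors in $C$ under finite groups which is stable under pull-back. Then the topology $\tau_{\mathcal T}$ generated by $\tau_0$ and the sieves $R_Y$, $Y\in\mathcal T$, is finitely generated.*

**Proof:** The topology is generated by a class of finite families which is stable under pull-back, so it is Noetherian. Let $E$ consist of $W$ and the morphisms $Z_Y\to X$ for $Y\in\mathcal T$. These are $\tau_{\mathcal T}$-local weak equivalences.

All $\tau_0$-local weak equivalences are $E$-local equivalences. Hence so are the inclusions of the $\tau_0$-covering sieves and of the sieves $R_Y$. Descent for a class of sieves which is stable under pull-back implies descent for the topology it generates [H, Corollary C.2]. So Definition 2.1(1) holds. ∎

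For a finite Galois extension $l/k$, let $\tau_l$ be the topology defined in this way by the torsors $X_l\to X$.

**Proposition 6.2.** *The topology $\tau_l$ is bounded. Moreover, all $\tau_l$-local weak equivalences are $E$-local equivalences, for the set $E$ of the preceding proof.*

**Proof:** Put $R=R_{\operatorname{Spec}l}$, and regard it as a class of objects of $C$. Consider the sieves whose pull-back to every object of $R$ is $\tau_0$-covering. They form a topology which contains the generators of $\tau_l$ and, by transitivity, is contained in $\tau_l$. So this topology is $\tau_l$. In particular $\tau_l$ and $\tau_0$ agree on $C/X'$ for $X'$ in $R$.

The morphism $Z_{X_l}\to X$ is a $\tau_l$-local weak equivalence. The schemes occurring in its source belong to $R$ and have dimension at most $\dim X$. The spectral sequence of the skeletal filtration gives
$$H^i_{\tau_l}(X,M)=0\qquad\text{for } i>\dim X+\dim Z .$$

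If $f$ is a $\tau_l$-local weak equivalence, then $f\times R$ is a $\tau_0$-local weak equivalence, and so an $E$-local equivalence. For every simplicial presheaf $F$, the projection $F\times R\to F$ is a homotopy colimit of the $E$-local equivalences $X\times R\to X$. Thus $f$ is an $E$-local equivalence. ∎

If $\operatorname{Gal}(\bar k/k')$ is not prosolvable, its image in some $\operatorname{Gal}(l/k)$ is not solvable. The $\tau_l$-covering of $\operatorname{Spec}k$ by the schemes $\operatorname{Spec}l^H$, with $H$ solvable, then has no $k'$-point. So all three conclusions of Theorem 5.1 fail for such a $k'$. Taking $k'=k$ we obtain the following.

**Corollary 6.3.** *For a perfect field $k$ the following conditions are equivalent.*

1. *The absolute Galois group of $k$ is prosolvable.*
2. *The Nisnevich topology is the finest finitely generated bounded topology on $Sm/k$ which is coarser than the étale topology.*

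*In characteristic zero they are also equivalent to the following.*

3. *The cdh-topology is the finest finitely generated bounded topology on $Sch/k$ which is coarser than the h-topology.*

Define the *solvable topology* on $Sm/k$ to be $\tau_{\mathcal T}$, where $\mathcal T$ consists of all torsors under all finite groups.

**Theorem 6.4.** *Among the topologies on $Sm/k$ generated by jointly surjective families of étale morphisms, the solvable topology is the finest one which is finitely generated. It is strictly finer than the Nisnevich topology, and it is not bounded.*

**Proof:** It is finitely generated by Proposition 6.1. Let $\tau$ be any finitely generated topology of the stated kind, and let $U\to X$ be a $\tau$-covering by étale morphisms. Let $A$ be the henselian local ring of $X$ at a point with residue field $\kappa$. The scheme $U_A$ has an open and closed part which is finite étale over $A$ and contains the closed fiber. Choose a connected Galois covering $Y$ of $\operatorname{Spec}A$, with group $G$, which splits this part.

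Let $H\subset G$ be solvable. By Lemma 3.6 there is a polyprimary subgroup of $\operatorname{Gal}(\kappa^{sep}/\kappa)$ with image $H$. Separably closed fields are $\tau$-local, so by Corollary 4.3 the fixed field of this subgroup is $\tau$-local. Hence $H$ fixes a point of the geometric fiber of $U$, and $Y/H\to X$ factors through $U$. The torsor and these finitely many factorizations extend to a Nisnevich neighborhood of the point. So $U\to X$ is a covering in the solvable topology.

Finally, let $Y\subset\mathbf A^5$ be the scheme of points with distinct coordinates, and let $X=Y/S_5$. The monodromy group of this torsor over $\bar k(X)$ is $S_5$, which is not solvable. So the covering of $X$ by the schemes $Y/H$, with $H$ solvable, has no section over $\bar k(X)$. It is therefore not a Nisnevich covering, and Theorem 5.1(1) shows that the solvable topology is not bounded. ∎
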